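\documentclass{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[top=1.2in,bottom=1.2in,left=1in,right=1in]{geometry}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{assumption}{Assumption}[section]
\theoremstyle{definition}
\newtheorem{remark}{Remark}[section]
\newtheorem{definition}{Definition}[section]
\numberwithin{equation}{section}
\renewcommand{\theenumi}{\alph{enumi}}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Hs}{\mathbb{H}}
\newcommand{\V}{\mathbb{V}}
\newcommand{\Y}{\mathbb{Y}}
\newcommand{\Ex}{\mathbb{E}}
\newcommand{\Pb}{\mathbb{P}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\Gb}{\overline G}
\newcommand{\one}{\mathbf{1}}
\newcommand{\nn}{{(N)}}
\newcommand{\fd}{\xrightarrow{\;\mathrm{fd}\;}}

\title{A Short Proof of the Convergence of Stationary Distributions of
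Many-Server Queues in the Halfin-Whitt Regime}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the steady state of the GI/GI/N queue in the Halfin-Whitt regime.
Aghajani and Ramanan proved that the centered and scaled stationary distributions
of a Hilbert-space-valued state descriptor converge to the unique invariant
distribution of an infinite-dimensional Markov process. We give a short,
self-contained proof of their theorem, under weaker assumptions. The stationary
queue and its limit solve the same monotone convolution equation on the whole
time axis. One inequality, a consequence of Wiener's lemma, yields existence,
uniqueness and continuity for this equation. No prior tightness bound, transient
limit theorem or coupling construction is needed. For the number of jobs in
system, the argument requires only that the service distribution have a density
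and a finite mean.
\end{abstract}

\section{Introduction.}

\subsection{Background and motivation.}

In the GI/GI/N queue, $N$ servers attend to a renewal stream of jobs in order of
arrival, and service times are i.i.d.\ with distribution function $G$. Take the
mean service time to be $1$ and the arrival rate to be $N-\beta\sqrt N$, with
$\beta>0$, and let $X^\nn$ be the number of jobs in system. For exponential $G$,
Halfin and Whitt \cite{HW} showed that the stationary distribution of
$\widehat X^\nn=(X^\nn-N)/\sqrt N$ has a limit, and they asked what happens for
general $G$.

Aghajani and Ramanan \cite{AR} answered this question for smooth $G$ with more
than three moments. They attached to $X^\nn$ a function-valued component
$Z^\nn$, and proved that the scaled stationary distribution of the pair
converges to the unique invariant distribution of a Markov process called the
diffusion model. Their proof has three substantial parts. Tightness is obtained
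by strengthening a bound of Gamarnik and Goldberg \cite{GG} and then verifying
compactness criteria in a Sobolev space. Limit points are shown to be invariant
through the measure-valued fluid and diffusion limits of Kaspi and Ramanan
\cite{KR11,KR13}. Uniqueness of the invariant distribution is proved by an
asymptotic coupling in a separate paper \cite{ARspde}. The purpose of this paper
is to prove the same theorem without any of these ingredients.

\subsection{Main results and contributions.}

Theorem \ref{thm_main} contains the main theorem of \cite{AR} (Theorem 2.2 of
the arXiv version), including the Feller Markov property of the diffusion model
and the uniqueness of its invariant distribution. Theorem \ref{thm_scalar} shows
that $\widehat X^\nn$ converges in steady state whenever $G$ has a density $g$
and a finite mean. The proofs rest on three observations.
\begin{enumerate}
\item In steady state, both $\widehat X^\nn$ and its limit solve
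\begin{equation}\label{eq_intro}
 X_t=\eta_t+\int_0^\infty X_{t-a}^+\,g(a)\,da,\qquad t\in\R,
\end{equation}
with a stationary forcing term $\eta$ of mean $-\beta$. The variance of the
service noise in $\eta$ is known exactly, because in steady state jobs enter
service at the arrival rate.
\item Every stationary solution of \eqref{eq_intro} satisfies $\Ex X^-=\beta$ and
dominates the Picard iterates $\xi^n$. The gap $X^+-(\xi^n)^+$ is therefore
superharmonic for the kernel $g$, up to an error of mean $\Ex(\xi^n)^--\beta$,
which does not involve $X$. Such a process is almost constant in time (Lemma
\ref{lem_key}). Since the gap vanishes whenever $X\le0$, it is small. This
argument gives uniqueness and convergence together, and tightness is a
by-product.
\item The substitution $U=Z+X^+\Gb$, where $\Gb=1-G$, removes the nonlinear
boundary condition from the diffusion model. What remains is an evolution
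equation with Lipschitz drift and additive noise, whose stationary solution is
an explicit function of the solution of \eqref{eq_intro}.
\end{enumerate}
Besides textbook probability, we quote four classical facts, each stated where
it is used: the existence of the stationary queue, the central limit theorem and
variance bound for renewal processes, Wiener's lemma, and the path continuity of
stochastic convolutions.

\subsection{Relation to prior work.}

The state descriptor and the diffusion model are due to Aghajani and Ramanan
\cite{AR,ARspde}. Equation \eqref{eq_intro} is the stationary form of the
equation that Reed \cite{Reed} used to obtain the limit on finite time
intervals. The computation in Section \ref{sec_dyn} is a function-valued version
of his Proposition 2.1, which builds on the infinite-server decomposition of
Krichagina and Puhalskii \cite{KP}. Steady-state limits preceding \cite{AR}
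covered special service distributions, such as deterministic ones \cite{JMM} and
lattice ones with finite support \cite{GM}. Tightness of $\widehat X^\nn$ in
steady state was proved in \cite{GG} under a $(2+\epsilon)$ moment condition,
and by Goldberg and Li \cite{GL} under a $(1+\epsilon)$ moment condition on $G$.
Those works also provide tail bounds, which we do not pursue. We know of no
earlier convergence result under the assumptions of Theorem \ref{thm_scalar}.

Several of our tools are borrowed. Constructing a stationary solution as a
monotone limit is the method of Loynes \cite{Loynes}. Lemma \ref{lem_key} is a
quantitative relative of the Choquet-Deny theorem, and the use of Wiener's lemma
in renewal theory goes back to \cite{EFP}. Lemma \ref{lem_int} is a case of a
known principle for integral functionals \cite{CK}, and Lemma \ref{lem_clt}
follows Anscombe's treatment of random sums \cite{Ans}. We prove all three
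lemmas in the form needed.

\subsection{Some common notation.}

We write $x^+=x\vee0$ and $x^-=(-x)\vee0$. The letter $C$ denotes finite
constants that do not depend on $N$. Let $\Hs$ be the Sobolev space
$\Hs^1(0,\infty)$, with $\|f\|^2=\int_0^\infty(f^2+f'^2)$. Its elements are
identified with their continuous representatives on $[0,\infty)$, and satisfy
$|f(r)|\le\|f\|$. The shifts $S_tf\doteq f(t+\cdot)$ form a strongly continuous
contraction semigroup on $\Hs$, and $\|S_tf\|\to0$ as $t\to\infty$. The symbol
$\V$ stands for an arbitrary separable Hilbert space, and
$\|Y\|_2\doteq(\Ex\|Y\|^2)^{1/2}$.

Stationary processes are defined on a probability space with a measurable
measure-preserving flow $(\theta_t)_{t\in\R}$. A random variable $Y=Y_0$ is
identified with the process $Y_t\doteq Y\circ\theta_t$, and relations between
random variables hold almost surely. We call $Y$ \emph{ergodic} if this process
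is ergodic under the unit time shift. For a finite signed measure $\mu$ on $\R$,
set
\[
 \mu*Y\doteq\int Y_{-a}\,\mu(da).
\]
For integrable $Y$, Fubini's theorem gives $\Ex[\mu*Y]=\mu(\R)\Ex Y$,
$\Ex|\mu*Y|\le\|\mu\|_{TV}\Ex|Y|$ and $\mu*(\nu*Y)=(\mu*\nu)*Y$. Integrable
functions on $[0,\infty)$ are extended by zero and regarded as measures.

For random elements $V^\nn$ and processes $\zeta^\nn$, the notation
$(V^\nn,\zeta^\nn)\fd(V,\zeta)$ means that $V^\nn$, together with the values of
$\zeta^\nn$ at any finite set of times, converges in distribution to the
corresponding limit. We refer to the following fact \cite[Theorem 3.2]{Bil} as
the \emph{approximation theorem}: if $A^{n,N}\Rightarrow A^n$ as $N\to\infty$,
$A^n\Rightarrow A$ as $n\to\infty$, and
$\lim_n\limsup_N\Pb\{\|A^\nn-A^{n,N}\|>\epsilon\}=0$ for all $\epsilon>0$, then
$A^\nn\Rightarrow A$.

\section{Assumptions and main results.}

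\subsection{Main assumptions.}

\begin{assumption}\label{asm_arr}
For some $\beta>0$ and every $N>\beta^2$, the interarrival times of the $N$-server
system are $\tilde u_j/\lambda^\nn$, where $\lambda^\nn\doteq N-\beta\sqrt N$ and
the $\tilde u_j$ are i.i.d.\ with mean $1$ and finite variance $\sigma^2$.
\end{assumption}

\begin{assumption}\label{asm_ser}
The service times are i.i.d.\ and independent of the arrivals. Their
distribution function $G$ has a density $g$ and mean $1$.
\end{assumption}

The next assumption is needed only for the function-valued component.

\begin{assumption}\label{asm_smooth}
The density $g$ is continuously differentiable on $[0,\infty)$, with
$g+|g'|\le C\Gb$, and $\Gb(x)=\mathcal O(x^{-\alpha})$ as $x\to\infty$ for some
$\alpha>5/2$.
\end{assumption}

\begin{remark}
The hypotheses of \cite{AR} imply these. There the hazard rate $h=g/\Gb$ is
bounded with a bounded continuous derivative, so that $g=h\Gb$ and
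$g'=(h'-h^2)\Gb$ obey the bound above, and $\alpha>3$. We do not need the
condition on $g''$ or the $(2+\epsilon)$ interarrival moment assumed there.
\end{remark}

Assumption \ref{asm_smooth} implies that $\Gb>0$ and that
$\|S_a\Gb\|^2+\|S_ag\|^2\le C\int_a^\infty\Gb^2\le C\,\Gb(a)(1+a)^{1-\alpha}$.
Consequently,
\begin{equation}\label{eq_int}
 \int_0^\infty(1+a)\|S_ag\|\,da<\infty,\qquad
 \int_0^\infty\frac{\|S_a\Gb\|^2}{\Gb(a)}\,da<\infty,
\end{equation}
and the following integrals converge absolutely in $\Hs$:
\begin{equation}\label{eq_zbar}
 S_u\Gb=\int_u^\infty S_ag\,da,\qquad
 \overline Z\doteq\int_0^\infty S_u\Gb\,du=\int_0^\infty a\,S_ag\,da .
\end{equation}

\subsection{State representation and main results.}

Because $\lambda^\nn<N$, the queue has a stationary version on the whole time
axis, obtained as the limit of queues started empty in the remote past; see
\cite{Loynes} and \cite[Section 2.3]{BB}. We always work with this version.
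Number the jobs by $j\in\mathbb Z$ in order of arrival, job $1$ being the first
to arrive after time $0$. Job $j$ enters service at time $b_j$ and has service
time $v_j$. Let $E^\nn$ and $K^\nn$ be the right-continuous counting processes of
arrivals and of entries into service, normalized to vanish at time $0$. Let
$\mathcal F_j$ be generated by $E^\nn$ and $(v_i)_{i\le j}$. We use these
standard properties.
\begin{itemize}
\item[(Q1)] $E^\nn$ is a stationary renewal process. The sequence $(b_j)$ is
nondecreasing, $b_j$ is $\mathcal F_{j-1}$-measurable, and $v_j$ has law $G$ and
is independent of $\mathcal F_{j-1}$.
\item[(Q2)] The points $b_j$ form a stationary point process of intensity
$\lambda^\nn$.
\item[(Q3)] At time $t$, there are $X^\nn_t\wedge N$ jobs in service and
$Q_t\doteq(X^\nn_t-N)^+<\infty$ jobs waiting, and
$K^\nn_t-K^\nn_s=E^\nn_t-E^\nn_s-Q_t+Q_s$.
\end{itemize}

The state descriptor of \cite{AR} consists of $X^\nn_t$ and
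\begin{equation}\label{eq_Z}
 Z^\nn_t\doteq\sum_j\one\{0\le t-b_j<v_j\}\,\frac{S_{t-b_j}\Gb}{\Gb(t-b_j)}\in\Hs .
\end{equation}
Set $\widehat X^\nn\doteq(X^\nn-N)/\sqrt N$ and
$\widehat Z^\nn\doteq(Z^\nn-N\overline Z)/\sqrt N$. Since $Z^\nn_t(0)$ is the
number of jobs in service and $\overline Z(0)=1$, the pair
$(\widehat X^\nn_t,\widehat Z^\nn_t)$ lies in
\[
 \Y\doteq\{(x,z)\in\R\times\Hs:\ z(0)=x\wedge0\}.
\]
We denote its law, which does not depend on $t$, by $\widehat\pi^\nn$.

\begin{remark}
In \cite{AR} the interarrival distribution is also non-lattice with unbounded
support. The queue then regenerates and has only one stationary regime
\cite[Section XII.2]{Asm}, so $\widehat\pi^\nn$ is the measure denoted by the
same symbol there.
\end{remark}

To describe the limit, let $B$ be a two-sided Brownian motion and put
$E_t\doteq\sigma B_t-\beta t$. Let $\M$ be an independent Gaussian white noise on
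$(0,\infty)\times\R$ with intensity $g(x)\,dx\,ds$.

\begin{definition}\label{def_model}
The \emph{diffusion model} started from $y=(X_0,Z_0)\in\Y$ is the continuous
$\Y$-valued process $(X_t,Z_t)_{t\ge0}$ such that, with
$K_t\doteq E_t-X_t^++X_0^+$, for all $t,r\ge0$,
\begin{equation}\label{eq_model}
 Z_t(r)=Z_0(t+r)-\int_0^t\!\!\int_0^\infty\frac{\Gb(x+t-s+r)}{\Gb(x)}\M(dx,ds)
 +\Gb(r)K_t-\int_0^tg(t-s+r)K_s\,ds .
\end{equation}
Its law is denoted by $P^y$.
\end{definition}

This is the process of \cite{AR,ARspde}. The two ``centered many-server
equations'' that define $(K,X)$ there are the formula for $K$ and the case $r=0$
of \eqref{eq_model}, with $Z_t(0)=X_t\wedge0$.

\begin{theorem}\label{thm_main}
Let Assumptions \ref{asm_arr}--\ref{asm_smooth} hold. Then $\{P^y;y\in\Y\}$ is a
well-defined Feller Markov family with exactly one invariant distribution $\pi$,
and $\widehat\pi^\nn\Rightarrow\pi$ in $\Y$ as $N\to\infty$.
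\end{theorem}

\begin{theorem}\label{thm_scalar}
Let Assumptions \ref{asm_arr} and \ref{asm_ser} hold, and let $\eta$ be a
stationary Gaussian process with mean $-\beta$ and covariance
\begin{equation}\label{eq_cov}
 \mathrm{Cov}(\eta_0,\eta_t)=\int_0^\infty\Gb(a+|t|)\big(G(a)+\sigma^2\Gb(a)\big)\,da .
\end{equation}
Then \eqref{eq_intro} has exactly one solution $X$ that is jointly stationary
with $\eta$, and $\widehat X^\nn_0\Rightarrow X_0$ as $N\to\infty$.
\end{theorem}

Both theorems are proved in Section \ref{sec_proofs}. Assumptions \ref{asm_arr}
and \ref{asm_ser} are in force from now on, and so is Assumption
\ref{asm_smooth}, except in Section \ref{sec_conv} and in the proof of Theorem
\ref{thm_scalar}.

\section{Dynamics of the stationary queue.}\label{sec_dyn}

We first describe the two sources of noise. Put
$\widehat E^\nn_t\doteq(E^\nn_t-Nt)/\sqrt N$, which has mean $-\beta t$. A
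stationary renewal process with square integrable increments satisfies the
central limit theorem, and its count on an interval of length $t$ has variance at
most $C(1+t)$; see \cite[Sections 7.2 and 7.3]{Whitt}. Hence
\begin{equation}\label{eq_E}
 \widehat E^\nn\fd E,\qquad \|\widehat E^\nn_t\|_2\le C(1+|t|),\quad t\in\R .
\end{equation}

For the service noise, let $\mathcal L(\V)$ be the space of measurable
$\psi:\R\times(0,\infty)\to\V$ such that
\[
 \|\psi\|_{\mathcal L}^2\doteq\iint\|\psi(b,v)\|^2g(v)\,dv\,db<\infty,\qquad
 \int\psi(b,v)g(v)\,dv=0\ \text{ for a.e. }b,
\]
and define $M^\nn(\psi)\doteq N^{-1/2}\sum_j\psi(b_j,v_j)$. By (Q1) the summands
are martingale differences, and by (Q1) and (Q2) their second moments add up to
$\lambda^\nn\|\psi\|_{\mathcal L}^2$. So the series converges in mean square, and
\begin{equation}\label{eq_iso}
 \Ex M^\nn(\psi)=0,\qquad
 \|M^\nn(\psi)\|_2^2=\frac{\lambda^\nn}{N}\|\psi\|_{\mathcal L}^2\le\|\psi\|_{\mathcal L}^2 .
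\end{equation}
We apply this to
\[
 \psi_t(b,v)\doteq\one\{b\le t\}\big(\one\{v>t-b\}-\Gb(t-b)\big)
 \frac{S_{t-b}\Gb}{\Gb(t-b)} .
\]
This function lies in $\mathcal L(\Hs)$, because
$\|\psi_t\|_{\mathcal L}^2=\int_0^\infty G(a)\|S_a\Gb\|^2/\Gb(a)\,da$ is finite by
\eqref{eq_int}. Now define
\begin{equation}\label{eq_FN}
 U^\nn_t\doteq\widehat Z^\nn_t+(\widehat X^\nn_t)^+\,\Gb,\qquad
 F^\nn_t\doteq M^\nn(\psi_t)+\int_0^\infty\big(\widehat E^\nn_t-\widehat E^\nn_{t-a}\big)S_ag\,da,
\end{equation}
and $\eta^\nn_t\doteq F^\nn_t(0)$. These processes are stationary.

\begin{proposition}\label{prop_dyn}
For every $t\in\R$,
\begin{equation}\label{eq_UN}
 U^\nn_t=F^\nn_t+\int_0^\infty(\widehat X^\nn_{t-a})^+S_ag\,da .
\end{equation}
Moreover, $\widehat X^\nn=\eta^\nn+g*(\widehat X^\nn)^+$, with
$\Ex\eta^\nn=-\beta$ and $\sup_N\|\eta^\nn\|_2<\infty$.
\end{proposition}

\begin{proof}
By \eqref{eq_Z} and \eqref{eq_zbar},
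\[
 Z^\nn_t-\sqrt N M^\nn(\psi_t)=\sum_{j:\,b_j\le t}S_{t-b_j}\Gb
 =\int_0^\infty\big(K^\nn_t-K^\nn_{t-a}\big)S_ag\,da .
\]
The sum and the integral converge absolutely, since
$\Ex[K^\nn_t-K^\nn_{t-a}]=\lambda^\nn a$ and \eqref{eq_int} holds. The same is
true with $E^\nn$ in place of $K^\nn$. By (Q3), the right-hand side therefore
equals
\[
 \int_0^\infty\big(E^\nn_t-E^\nn_{t-a}\big)S_ag\,da-Q_t\Gb+\int_0^\infty Q_{t-a}S_ag\,da .
\]
Subtracting $N\overline Z=\int_0^\infty Na\,S_ag\,da$ and dividing by $\sqrt N$
gives \eqref{eq_UN}. Since $U^\nn_t(0)=\widehat X^\nn_t$, the scalar equation is
\eqref{eq_UN} at $r=0$. The claims about the moments of $\eta^\nn$ follow from
\eqref{eq_E}, \eqref{eq_iso} and $\int_0^\infty ag(a)\,da=1$.
\end{proof}

\section{A stationary convolution equation.}\label{sec_conv}

In this section, $\eta$ is any integrable random variable with $\Ex\eta=-\beta<0$.
By a \emph{solution} we mean a finite random variable $X$, on the same space and
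not assumed integrable, such that
\begin{equation}\label{eq_R}
 X=\eta+g*X^+ .
\end{equation}
Define the iterates $\xi^0\doteq\eta$ and $\xi^{n+1}\doteq\eta+g*(\xi^n)^+$. They
are integrable. By induction they increase with $n$ and lie below every
solution. Let $\xi\in(-\infty,\infty]$ be their limit. The section has two main
results.

\begin{proposition}\label{prop_unique}
If $\eta$ is ergodic, then $\xi$ is finite and is the only solution of
\eqref{eq_R}.
\end{proposition}

\begin{proposition}\label{prop_cont}
Let $\eta$ be ergodic. For each $N$, let $\widehat X^\nn$ solve \eqref{eq_R} with
a forcing term $\eta^\nn$, where $\Ex\eta^\nn=-\beta$ and
$\sup_N\|\eta^\nn\|_2<\infty$. Suppose that $(V^\nn,\eta^\nn)\fd(V,\eta)$ for
some $\V$-valued $V^\nn$ and $V$, and that $\varphi:[0,\infty)\to\V$ is
measurable with $\int_0^\infty(1+a)\|\varphi(a)\|\,da<\infty$. Then
\[
 V^\nn+\int_0^\infty(\widehat X^\nn_{-a})^+\varphi(a)\,da\ \Rightarrow\
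 V+\int_0^\infty\xi_{-a}^+\,\varphi(a)\,da .
\]
\end{proposition}

\subsection{The basic inequality.}

\begin{lemma}\label{lem_key}
There is a constant $C_G<\infty$, depending only on $G$, with the following
property. If $D$ takes values in $[0,\infty]$, $e\ge0$ is integrable, and
$g*D\le D+e$, then
\begin{equation}\label{eq_key}
 \Ex|D_t\wedge c-D_0\wedge c|\le C_G(1+|t|)\,\Ex e,\qquad t\in\R,\ c>0 .
\end{equation}
If $D$ is finite, the same bound holds for $\Ex|D_t-D_0|$, and $\Ex[D_t-D_0]=0$.
\end{lemma}

\begin{proof}
Wiener's lemma \cite[\S17]{GRS} states that if $\mu$ is the sum of the unit mass
$\delta_0$ and an integrable function on $\R$, and the Fourier transform of $\mu$
has no zeros, then $\kappa*\mu=\delta_0$ for some finite measure $\kappa$. Take
$\mu\doteq\delta_0-g+\Gb$, and let $\chi(\omega)\doteq\int e^{-i\omega a}g(a)\,da$.
The transform of $\mu$ equals $1$ at $\omega=0$, and equals
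$(1-\chi(\omega))(1+1/(i\omega))$ elsewhere. It has no zeros, because
$|\chi(\omega)|<1$ for $\omega\ne0$. So $\kappa$ exists, and it is real.

Let $Y\doteq D\wedge c$ and $f\doteq Y-g*Y$. Then
$g*Y\le(g*D)\wedge c\le Y+e$, so $f\ge-e$. As $Y$ is bounded, $\Ex f=0$, and hence
$\Ex|f|=2\Ex f^-\le2\Ex e$. The process $A\doteq\Gb*Y$, that is,
$A_t=\int_{-\infty}^t\Gb(t-s)Y_s\,ds$, satisfies $A_t-A_0=\int_0^tf_s\,ds$ by
Fubini's theorem. Since $Y=\kappa*(\mu*Y)=\kappa*(f+A)$, we obtain
\[
 \Ex|Y_t-Y_0|\le\|\kappa\|_{TV}\,\Ex\Big|f_t-f_0+\int_0^tf_s\,ds\Big|
 \le2\|\kappa\|_{TV}(2+|t|)\,\Ex e .
\]
This is \eqref{eq_key} with $C_G=4\|\kappa\|_{TV}$. If $D$ is finite, let
$c\to\infty$. Fatou's lemma gives the bound on $\Ex|D_t-D_0|$. The variables
$D_t\wedge c-D_0\wedge c$ have mean zero and are dominated by $|D_t-D_0|$, so
$\Ex[D_t-D_0]=0$.
\end{proof}

\begin{lemma}\label{lem_comp}
Let $X$ be a solution of \eqref{eq_R}.
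\begin{enumerate}
\item\label{comp_a} $\Ex|X_t^+-X_0^+|\le C_G(1+|t|)\Ex\eta^-$ for all $t$, and
$\Ex X^-=\beta$.
\item\label{comp_b} Let $D^n\doteq X^+-(\xi^n)^+\ge0$ and
$\Delta_n\doteq\Ex(\xi^n)^--\beta$. For all $t\in\R$, $m\ge1$ and $\epsilon>0$,
\begin{align}
 \Ex|D^n_t-D^n_0|&\le C_G(1+|t|)\Delta_n,\label{eq_flat}\\
 \Pb\{D^n_0>\epsilon\}&\le\Pb\Big\{\min_{k=1,\dots,m}\xi^n_k\ge-\epsilon\Big\}
 +\frac{c_m\Delta_n}{\epsilon},\label{eq_small}
\end{align}
where $c_m\doteq m+m(m+1)C_G$.
\end{enumerate}
\end{lemma}

\begin{proof}
Since $g*X^+=X-\eta\le X^++\eta^-$, Lemma \ref{lem_key} gives the first claim of
part \ref{comp_a}, and shows that $X_0^+-X_{-a}^+$ has mean zero. By
\eqref{eq_R},
\[
 \eta+X^-=X^+-g*X^+=\int_0^\infty(X_0^+-X_{-a}^+)\,g(a)\,da .
\]
Fubini's theorem applies because $G$ has finite mean, and yields $\Ex X^-=\beta$.

For part \ref{comp_b}, let $e\doteq(\xi^n)^--X^-\ge0$. Then $\Ex e=\Delta_n$ by
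part \ref{comp_a}, and
\[
 g*D^n=X-\xi^{n+1}\le X-\xi^n=D^n+e .
\]
So \eqref{eq_flat} follows from Lemma \ref{lem_key}. Suppose now that
$D^n_0>\epsilon$ and $\xi^n_k<-\epsilon$. If $X_k\le0$, then $D^n_k=0$, so
$|D^n_k-D^n_0|>\epsilon$. If $X_k>0$, then $e_k=(\xi^n_k)^->\epsilon$. By Markov's
inequality, the two cases together have probability at most
$(C_G(1+k)+1)\Delta_n/\epsilon$. Summing over $k\le m$ gives \eqref{eq_small}.
\end{proof}

\subsection{Proof of Proposition \ref{prop_unique}.}

Taking expectations in the recursion gives
\[
 \Ex(\xi^{n+1})^-=\beta+\Ex(\xi^{n+1})^+-\Ex(\xi^n)^+\ge\beta .
\]
Since $(\xi^n)^-\le\eta^-$, it follows that $\Ex\xi^-\ge\beta$. Fix
$0<\epsilon<\beta$. Then $\Pb\{\xi<-\epsilon\}>0$. As $\xi$ is a functional of the
ergodic process $\eta$,
\begin{equation}\label{eq_pm}
 p_m(\epsilon)\doteq\Pb\Big\{\min_{k=1,\dots,m}\xi_k\ge-\epsilon\Big\}\to0
 \qquad\text{as }m\to\infty .
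\end{equation}
By monotone convergence, $\xi=\eta+g*\xi^+$, and so $g*\xi^+\le\xi^++\eta^-$. By
\eqref{eq_key}, the quantity $c\,\Pb\{\xi_0=\infty,\ \xi_k<0\}$ is bounded in $c$.
This probability is therefore zero for each $k$, and \eqref{eq_pm} shows that
$\xi$ is finite.

Thus $\xi$ is a solution, and Lemma \ref{lem_comp}.\ref{comp_a} gives
\begin{equation}\label{eq_delta}
 \lim_{n\to\infty}\Delta_n=\Ex\xi^--\beta=0 .
\end{equation}
Let $X$ be any solution. Since $\xi^n\le\xi$, the bound \eqref{eq_small} gives
$\Pb\{D^n_0>\epsilon\}\le p_m(\epsilon)+c_m\Delta_n/\epsilon$. Letting
$n\to\infty$ and then $m\to\infty$, we see that $D^n\to0$ in probability. Hence
$X^+=\xi^+$, and $X=\xi$ by \eqref{eq_R}. \qed

\subsection{Proof of Proposition \ref{prop_cont}.}

We use the following elementary fact, whose proof is in Appendix \ref{apx_int}.

\begin{lemma}\label{lem_int}
Suppose that $(V^\nn,\zeta^\nn)\fd(V,\zeta)$, where $\zeta^\nn$ and $\zeta$ are
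real measurable processes on $\R$, and that $\|\zeta^\nn_a\|_2\le w(a)$ for a
positive measurable function $w$. If $\varphi:\R\to\V$ is measurable and
$\int w(a)\|\varphi(a)\|\,da<\infty$, then
\[
 \Big(V^\nn,\int\zeta^\nn_a\varphi(a)\,da,\ \zeta^\nn\Big)\fd
 \Big(V,\int\zeta_a\varphi(a)\,da,\ \zeta\Big).
\]
By repeated application, the same holds for any finite number of such integrals.
\end{lemma}

Let $\xi^{n,N}$, $D^{n,N}$ and $\Delta_{n,N}$ be the quantities of Lemma
\ref{lem_comp} for $(\eta^\nn,\widehat X^\nn)$. The recursion gives
$\|\xi^{n,N}\|_2\le(n+1)\|\eta^\nn\|_2$. Lemma \ref{lem_int} and induction on $n$
then show that $(V^\nn,\eta^\nn,\xi^{n,N})\fd(V,\eta,\xi^n)$. It follows that, for
fixed $n$, we have $\Delta_{n,N}\to\Delta_n$ by uniform integrability, and
\begin{equation}\label{eq_fixedn}
 V^\nn+\int_0^\infty(\xi^{n,N}_{-a})^+\varphi(a)\,da\ \Rightarrow\
 V+\int_0^\infty(\xi^n_{-a})^+\varphi(a)\,da
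\end{equation}
by Lemma \ref{lem_int} again. By Lemma \ref{lem_comp}.\ref{comp_a}, the integral
$\int_0^\infty\xi_{-a}^+\|\varphi(a)\|\,da$ is almost surely finite. So, as
$n\to\infty$, the right-hand side of \eqref{eq_fixedn} converges almost surely to
the claimed limit.

The left-hand side of \eqref{eq_fixedn} differs in norm from the random element
in the proposition by at most
\begin{equation}\label{eq_err}
 D^{n,N}_0\int_0^\infty\|\varphi(a)\|\,da
 +\int_0^\infty\big|D^{n,N}_{-a}-D^{n,N}_0\big|\,\|\varphi(a)\|\,da .
\end{equation}
By \eqref{eq_flat}, the second term has mean at most $C\Delta_{n,N}$. For the
first, \eqref{eq_small}, the portmanteau theorem and $\xi^n\le\xi$ give
\[
 \limsup_{N\to\infty}\Pb\{D^{n,N}_0>\epsilon\}\le p_m(\epsilon)+c_m\Delta_n/\epsilon,
 \qquad0<\epsilon<\beta .
\]
By \eqref{eq_delta} and \eqref{eq_pm}, the error \eqref{eq_err} tends to zero in
probability as $N\to\infty$ and then $n\to\infty$. The approximation theorem
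completes the proof. \qed

\section{The diffusion model.}\label{sec_model}

The map $\iota(x,z)\doteq z+x^+\Gb$ is a homeomorphism from $\Y$ onto $\Hs$, with
inverse $u\mapsto(u(0),u-u(0)^+\Gb)$. We use it to rewrite Definition
\ref{def_model}. Define $W$ by $W_0=0$ and
\[
 W_t-W_s\doteq(E_t-E_s)\Gb-\int_s^t\!\!\int_0^\infty\frac{S_x\Gb}{\Gb(x)}\M(dx,du),
 \qquad s\le t .
\]
By \eqref{eq_int} and $g\le C\Gb$, we have
$\int_0^\infty\|S_x\Gb\|^2g(x)\Gb(x)^{-2}dx<\infty$. Hence $W$ is an $\Hs$-valued
Brownian motion with drift $-\beta\Gb$. Substitute $K=E-X^++X_0^+$ in
\eqref{eq_model} and use the identities
\[
 \Gb(r)E_t-\int_0^tg(t-s+r)E_s\,ds=\int_0^t\Gb(t-s+r)\,dE_s,\qquad
 \Gb(r)-\int_0^tg(t-s+r)\,ds=\Gb(t+r).
\]
This shows that $(X,Z)$ is the diffusion model if and only if $U\doteq\iota(X,Z)$
is a continuous solution of
\begin{equation}\label{eq_mild}
 U_t=S_tU_0+\int_0^tS_{t-s}\,dW_s+\int_0^tU_s(0)^+S_{t-s}g\,ds,\qquad t\ge0 .
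\end{equation}

The stationary solution will be built from
\begin{equation}\label{eq_F}
 F_t\doteq\int_{-\infty}^tS_{t-s}\,dW_s,\qquad\eta_t\doteq F_t(0).
\end{equation}
The drift in $F_t$ integrates to $-\beta\overline Z$. The stochastic integral
converges in mean square: since $\int_0^ag/\Gb^2=1/\Gb(a)-1$, its second moment is
$\int_0^\infty\|S_a\Gb\|^2(\sigma^2+1/\Gb(a)-1)\,da$, which is finite by
\eqref{eq_int}. Thus $\eta$ is Gaussian with mean $-\beta$. It is ergodic, being a
functional of the increments of $W$. Let $\xi$ be the solution of \eqref{eq_R}
for this $\eta$, and set
\begin{equation}\label{eq_Ustar}
 U^*_t\doteq F_t+\int_0^\infty\xi_{t-a}^+\,S_ag\,da .
\end{equation}
The integral converges absolutely, by Lemma \ref{lem_comp}.\ref{comp_a} and
\eqref{eq_int}.

\begin{proposition}\label{prop_model}
Equation \eqref{eq_mild} defines a Feller Markov family on $\Hs$ with continuous
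paths. Its only invariant distribution is the law of $U^*_0$.
\end{proposition}

\begin{proof}
The stochastic convolution of a Hilbert-space-valued Brownian motion with a
strongly continuous contraction semigroup has a continuous version
\cite[Theorem 6.10]{DZ}. The map $u\mapsto u(0)^+g$ is Lipschitz on $\Hs$ with
constant $\|g\|$. So Picard iteration solves \eqref{eq_mild} path by path, and
Gronwall's inequality gives $\|U_t-U'_t\|\le e^{\|g\|t}\|U_0-U'_0\|$ for two
solutions driven by the same $W$. This proves uniqueness and the Feller property.
The process $U_{s+\cdot}$ solves \eqref{eq_mild} with initial value $U_s$ and
noise $W_{s+\cdot}-W_s$, which is independent of the past. This proves the Markov
property.

Evaluating \eqref{eq_Ustar} at $r=0$ gives $U^*_t(0)=\xi_t$. Splitting both
integrals in $U^*_t$ at time $0$ then shows that $U^*$ satisfies
\eqref{eq_mild}, whose right-hand side provides a continuous version. Each
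$\xi^n_0$, and hence $U_0^*$, depends only on $(W_s)_{s\le0}$. Since $U^*$ is
stationary, the law of $U^*_0$ is invariant.

Conversely, start \eqref{eq_mild} from any invariant distribution. Then $U$ and
the increments of $W$ are jointly stationary. By Kolmogorov's theorem we may
extend them to all $t\in\R$, on path space with the shift flow. For $t>0$,
\begin{equation}\label{eq_back}
 U_0=S_tU_{-t}+\int_{-t}^0S_{-s}\,dW_s+\int_0^tU_{-a}(0)^+S_ag\,da .
\end{equation}
As $t\to\infty$, the second term converges to $F_0$. The first has the law of
$S_tU_0$, so it tends to $0$ in probability. Evaluating \eqref{eq_back} at $r=0$
and using monotone convergence, we find that $U_0(0)$ solves \eqref{eq_R}. By
Proposition \ref{prop_unique}, $U_0(0)=\xi$. Letting $t\to\infty$ in
\eqref{eq_back} now gives $U_0=U^*_0$.
\end{proof}

\section{Convergence of stationary distributions.}

It remains to show that the forcing terms converge.

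\subsection{A central limit theorem for the forcing term.}

\begin{proposition}\label{prop_clt}
As $N\to\infty$, $F^\nn\fd F$.
\end{proposition}

By (Q3),
$K^\nn_t-K^\nn_s-N(t-s)=\sqrt N\big(\widehat E^\nn_t-\widehat E^\nn_s
-(\widehat X^\nn_t)^++(\widehat X^\nn_s)^+\big)$. So \eqref{eq_E}, Proposition
\ref{prop_dyn} and Lemma \ref{lem_comp}.\ref{comp_a} give the fluid estimate
\begin{equation}\label{eq_fluid}
 \Ex\big|K^\nn_t-K^\nn_s-N(t-s)\big|\le C(1+|t-s|)\sqrt N .
\end{equation}
Let $\Gamma$ be a Gaussian white noise on $\R\times(0,\infty)$ with intensity
$db\,g(v)\,dv$, independent of $B$. Write $\Gamma(\psi)$ for the integral of
$\psi$ against it.

\begin{lemma}\label{lem_clt}
For every $\psi\in\mathcal L(\V)$,
$\big(M^\nn(\psi),\widehat E^\nn\big)\fd\big(\Gamma(\psi),E\big)$.
\end{lemma}

\begin{proof}
By \eqref{eq_iso}, the equality $\|\Gamma(\psi)\|_2=\|\psi\|_{\mathcal L}$ and the
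approximation theorem, it is enough to treat a dense set of $\psi$. So let
$\psi(b,v)=\sum_{l=1}^L\one\{t_{l-1}<b\le t_l\}f_l(v)$, where $t_0<\dots<t_L$ and
the $f_l$ are centered and square integrable under $G$, with values in a
finite-dimensional subspace.

Let $J\doteq\max\{j:b_j\le t_0\}$. By (Q1),
$\{J=j\}=\{b_j\le t_0<b_{j+1}\}\in\mathcal F_j$. Hence $v_{J+1},v_{J+2},\dots$ are
i.i.d.\ with law $G$ and independent of $\mathcal F_J$, and in particular of
$E^\nn$. With $\tau_l\doteq K^\nn_{t_l}-K^\nn_{t_0}$,
\[
 M^\nn(\psi)=\frac1{\sqrt N}\sum_{l=1}^L\sum_{i\ge1}
 \one\{\tau_{l-1}<i\le\tau_l\}\,f_l(v_{J+i}).
\]
Replace each $\tau_l$ by $n_l\doteq\lfloor N(t_l-t_0)\rfloor$. Since
$\{i\le\tau_l\}=\{b_{J+i}\le t_l\}\in\mathcal F_{J+i-1}$, the error is a sum of
martingale differences. Its second moment is at most
$CN^{-1}\sum_l\Ex|\tau_l-n_l|$, which tends to zero by \eqref{eq_fluid}. The new
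sum is independent of $E^\nn$, and it converges in distribution to $\Gamma(\psi)$
by the classical central limit theorem. Together with \eqref{eq_E}, this proves
the lemma.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop_clt}]
Apply Lemma \ref{lem_clt} to $(\psi_{t_1},\dots,\psi_{t_l})\in\mathcal L(\Hs^l)$,
and then apply Lemma \ref{lem_int} with $\zeta^\nn=\widehat E^\nn$ and
$w(a)=C(1+|a|)$. In view of \eqref{eq_FN} and \eqref{eq_int}, the
finite-dimensional distributions of $F^\nn$ converge to those of
\begin{equation}\label{eq_lim}
 \Gamma(\psi_t)+\int_0^\infty(E_t-E_{t-a})S_ag\,da
 =\Gamma(\psi_t)+\int_{-\infty}^tS_{t-s}\Gb\,dE_s ,
\end{equation}
where the equality is the stochastic Fubini theorem. The last integral is the
part of $F_t$ driven by $E$. The part of $F_t$ driven by $\M$ is, like
$\Gamma(\psi_t)$, a centered Gaussian process independent of $E$. So it suffices
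to compare their covariances at points $(t,r)$ and $(t',r')$ with $t\le t'$. Both
are equal to
\[
 \int_{-\infty}^t\Gb(t-b+r)\,\Gb(t'-b+r')\Big(\frac1{\Gb(t-b)}-1\Big)\,db .
\]
For $\Gamma$, this holds because, when $v$ has law $G$ and $a\le a'$, the
covariance of $\one\{v>a\}/\Gb(a)$ and $\one\{v>a'\}/\Gb(a')$ is $1/\Gb(a)-1$. For
$\M$, substitute $b=s-x$ and use $\int_0^ag/\Gb^2=1/\Gb(a)-1$.
\end{proof}

\subsection{Proofs of the main results.}\label{sec_proofs}

\begin{proof}[Proof of Theorem \ref{thm_main}]
By Proposition \ref{prop_model} and the homeomorphism $\iota$, the family
$\{P^y\}$ is Feller Markov, and its only invariant distribution $\pi$ is the law
of $\iota^{-1}(U^*_0)$. By Propositions \ref{prop_dyn} and \ref{prop_clt} and
\eqref{eq_int}, the hypotheses of Proposition \ref{prop_cont} hold with
$V^\nn=F^\nn_0$, $V=F_0$ and $\varphi(a)=S_ag$. By \eqref{eq_UN} and
\eqref{eq_Ustar}, its conclusion is that $U^\nn_0\Rightarrow U^*_0$ in $\Hs$. Since
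$\iota^{-1}(U^\nn_0)$ has law $\widehat\pi^\nn$, we obtain
$\widehat\pi^\nn\Rightarrow\pi$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm_scalar}]
Read Section \ref{sec_dyn} at $r=0$. That is, replace $\Hs$ by $\R$, $S_ag$ by
$g(a)$, $S_a\Gb$ by $\Gb(a)$, $Z^\nn_t$ by $X^\nn_t\wedge N$, and $\psi_t(b,v)$ by
$\one\{b\le t\}(\one\{v>t-b\}-\Gb(t-b))$. The two integrals in \eqref{eq_int}
become $\int(1+a)g(a)\,da=2$ and $\int\Gb=1$, so Assumption \ref{asm_smooth} is
not needed. The scalar assertions of Proposition \ref{prop_dyn}, the estimate
\eqref{eq_fluid} and Lemma \ref{lem_clt} hold with the same proofs.

As in \eqref{eq_lim}, it follows that $\eta^\nn\fd\eta$, where
$\eta_t=\Gamma(\psi_t)+\int_{-\infty}^t\Gb(t-s)\,dE_s$. This Gaussian process has
mean $-\beta$ and covariance \eqref{eq_cov}, and it is ergodic as a functional of
white noise. Proposition \ref{prop_unique} gives the unique solution $\xi$.
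Proposition \ref{prop_cont}, with $V^\nn=\eta^\nn_0$ and $\varphi=g$, gives
$\widehat X^\nn_0\Rightarrow\xi_0$.
\end{proof}

\appendix

\section{Convergence of integrals.}\label{apx_int}

\begin{proof}[Proof of Lemma \ref{lem_int}]
Finitely many values of $\zeta^\nn$ can be included in $V^\nn$, so it suffices to
prove the joint convergence of $V^\nn$ and $I^\nn\doteq\int\zeta^\nn_a\varphi(a)\,da$.
We may assume that $A\doteq\int w\|\varphi\|>0$. Let $a_1,a_2,\dots$ be i.i.d.\
with density $p\doteq w\|\varphi\|/A$, independent of everything else, and set
\[
 I^{n,N}\doteq\frac1n\sum_{i=1}^n\frac{\zeta^\nn_{a_i}\varphi(a_i)}{p(a_i)} .
\]
Given $\zeta^\nn$, the summands are i.i.d.\ with mean $I^\nn$. Hence
\[
 \|I^{n,N}-I^\nn\|_2^2\le\frac1n\int_{\{p>0\}}\frac{w(a)^2\|\varphi(a)\|^2}{p(a)}\,da
 =\frac{A^2}{n}.
\]
Define $I^n$ and $I$ from $\zeta$ in the same way. They obey the same bound,
because $\|\zeta_a\|_2\le w(a)$ by Fatou's lemma. For fixed $n$, conditioning on
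$a_1,\dots,a_n$ shows that $(V^\nn,I^{n,N})\Rightarrow(V,I^n)$. The approximation
theorem finishes the proof.
\end{proof}

\end{document}
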